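\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ccc}{\textsc{ConstrainedCC}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sd}{\mathbin{\triangle}}

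\title{A Sublinear-Time $(2+\eps)$-approximation for\\ Constrained Correlation Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Constrained Correlation Clustering} asks for a clustering of a complete signed graph that disagrees with as few edge signs as possible, keeps every \emph{friendly} pair together, and separates every \emph{hostile} pair. Veldt gave a $(3+\eps)$-approximation that runs in $\tilde O(n^3)$ time. Cao and Xu recently reached the factor $2+\eps$, which is best possible under the Unique Games Conjecture, in time $(n/\eps)^{O(\eps^{-2})}$. We show that the optimal factor can be had in essentially optimal time. For every constant $\eps>0$, we give a randomized $(2+\eps)$-approximation that runs in $\tilde O(n+|F|+|H|)$ time, where $F$ and $H$ list the friendly and hostile pairs. The bound does not depend on the number of positive edges and is never more than $\tilde O(n^2)$. The algorithm is a local search that inserts rounded solutions of fractional vertex cover problems. Local search and vertex cover rounding each lose a factor of two, and our main technical result is a rounding scheme under which these two losses do not compound.
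\end{abstract}

\section{Introduction}

The input to \textsc{Correlation Clustering} is a complete graph $G=(V,E^+,E^-)$ on $n$ nodes in which each edge is positive or negative~\cite{BBC04}. A partition of $V$ makes a \emph{mistake} at each positive edge that it cuts and at each negative edge that it does not cut. The task is to minimize the number of mistakes. In \textsc{Constrained Correlation Clustering} (\ccc{})~\cite{vZW09}, we also receive a list $F$ of \emph{friendly} pairs, which must share a cluster, and a list $H$ of \emph{hostile} pairs, which must not.

Research on \ccc{} has pursued two goals separately: the best approximation factor and the best runtime. We give one algorithm that attains both. For constant $\eps>0$, it finds a $(2+\eps)$-approximation in time proportional, up to logarithmic factors, to the time needed to read the constraints and write down a clustering. Throughout, $\tilde O(\cdot)$ hides factors polylogarithmic in $n$.

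\subsection{Prior work}

\textbf{The unconstrained problem.}
Without constraints, good approximation factors are compatible with very fast algorithms. The \textsf{Pivot} algorithm gives a $3$-approximation in linear time~\cite{ACN08}. Assadi and Wang~\cite{AW22} obtained a constant factor in $\tilde O(n)$ time, given the adjacency lists of the positive graph. Factors below $2$ were later obtained in sublinear time, first by local search~\cite{CLP24} and then by solving the Cluster LP~\cite{CCL25}. The best polynomial-time factor is $1.3865+\eps$~\cite{GS26}.

\textbf{Approximation factors for \ccc{}.}
Van Zuylen and Williamson~\cite{vZW09} gave a $3$-approximation by rounding the metric LP. Kalavas et al.~\cite{KKV25} showed that a near-optimal solution of a constrained Cluster LP would give a factor below $2$. However, a reduction from \textsc{Vertex Cover} rules out every constant factor below $2$ under the Unique Games Conjecture~\cite{CX26a,AKV26,Adr26}. Azizeddin et al.~\cite{AKV26} obtained a factor slightly below $16/7$ from six rounds of the Sherali--Adams hierarchy. Cao and Xu~\cite{CX26b} then obtained the factor $2+\eps$ by rounding an LP of size $n^{\poly(1/\eps)}$. For the special case \textsc{Cluster Deletion}, in which $F=\emptyset$ and $H=E^-$, they also give a linear-time $2$-approximation.

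\textbf{Fast algorithms for \ccc{}.}
Fischer et al.~\cite{FKKT25} gave a $16$-approximation in $\tilde O(n^3)$ time. Veldt~\cite{Vel25} improved the factor to $3+\eps$ in the same time by rounding a covering LP with $O(n^3)$ constraints. He asked whether a $3$-approximation is possible in $O(n^3)$ time, with no $\eps$, no logarithmic factors, and no explicit LP. We are not aware of an earlier constant-factor approximation for general \ccc{} with a subcubic runtime. This leads to the following question.

\begin{center}
\fbox{\parbox{0.95\linewidth}{\textbf{Question.} \emph{Can the optimal approximation factor for \ccc{} be reached in linear time, or even in sublinear time?}}}
\end{center}

\subsection{Our approach and contributions}

We use the usual sublinear-time model for \textsc{Correlation Clustering}~\cite{AW22}. The algorithm can look up the number of positive neighbors of a node, or the $j$th of these neighbors, in constant time. The lists $F$ and $H$ are given explicitly and need not be closed under implication. Arithmetic has unit cost.

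\begin{theorem}\label{thm:main}
For every $\eps>0$, there is a randomized algorithm that, given a feasible instance of \ccc{}, runs in time
\[
2^{\poly(1/\eps)}\cdot\tilde O(n+|F|+|H|)
\]
and returns a feasible clustering. With probability at least $1-1/n$, this clustering is a $(2+\eps)$-approximation.
\end{theorem}

\begin{center}
\begin{tabular}{lll}
\hline
Algorithm & Factor & Runtime for constant $\eps$\\
\hline
Fischer et al.~\cite{FKKT25} & $16$ & $\tilde O(n^3)$\\
Veldt~\cite{Vel25} & $3+\eps$ & $\tilde O(n^3)$\\
Azizeddin et al.~\cite{AKV26} & below $16/7$ & solving a six-round Sherali--Adams LP\\
Cao and Xu~\cite{CX26b} & $2+\eps$ & $n^{O(1/\eps^2)}$\\
Theorem~\ref{thm:main} & $2+\eps$ & $\tilde O(n+|F|+|H|)$\\
\hline
\end{tabular}
\end{center}

The factor matches the hardness result above. The runtime is optimal up to logarithmic factors. To see this, let the positive graph consist of two disjoint cliques, and let all constraints agree with them. The optimal cost is zero, so any approximation algorithm must output the two cliques. Overwriting any one entry of $F$ or $H$ can make this output infeasible, so each entry must be read with constant probability. The output itself has size $n$.

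If the signed graph is given as a matrix, Theorem~\ref{thm:main} gives runtime $\tilde O(n^2)$. In particular, it exceeds the factor and the runtime that Veldt asked for. We do solve LPs, but they are all fractional vertex cover problems on the hostile pairs, and we solve them combinatorially.

\textbf{Two factors of two.}
Our starting point is the local search of Cohen-Addad et al.~\cite{CLP24}. They showed that a clustering is a $2$-approximation if it cannot be improved by inserting one new cluster. With hostile pairs, finding the best cluster to insert is as hard as \textsc{Vertex Cover}, which threatens a second factor of two. We avoid this with three ingredients.

\begin{enumerate}
\item \emph{Dividing the slack.} The local search analysis has one unit of slack on each positive edge that is cut by both the current and the optimal clustering. We divide this slack among the optimal clusters in a way that needs no coordination between them (Lemma~\ref{lem:targets}).
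\item \emph{Rounding fractional clusters.} A fractional cluster is a vector $y$ with $y_u+y_v\le 1$ for all hostile pairs. We round any such vector to a feasible move whose loss is covered by this slack (Lemma~\ref{lem:round}). The key observation is that a current cluster contains no hostile pair. One randomly chosen current cluster may therefore contribute even nodes with $y_v\le 1/2$ to the new cluster.
\item \emph{Finding fractional clusters locally.} If an optimal cluster is already almost in place, one fractional vertex cover computation suffices. Otherwise we can afford an additive error, and we use a constant number of samples and vertex cover computations. Each hostile pair is examined only polylogarithmically many times in expectation.
\end{enumerate}

Several tools are borrowed. Half-integral vertex covers, and the idea of keeping the half-integral nodes of one independent set, are due to Nemhauser and Trotter~\cite{NT75} and Hochbaum~\cite{Hoc83}. Linearizing a dense quadratic program by sampling is due to Arora, Karger and Karpinski~\cite{AKK99}. Removing weakly attached nodes from an optimal solution is a standard step in preclustering~\cite{CLLN23,CLP24}. Averaging edge signs over friendly components also appears in~\cite{CX26b}.

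\section{Technical Preliminaries for \ccc{}}

We assume $n\ge2$ and $\eps\le 1/100$, and we prove the factor $2+O(\eps)$. Theorem~\ref{thm:main} follows by rescaling $\eps$. We use the parameters
\[
\delta=\eps^{a},\qquad \xi=\delta^2,\qquad \eta=\xi^2,\qquad k=\lceil\eta^{-2}\rceil ,
\]
where $a$ is a large absolute constant. The notation $O^*(\cdot)$ hides a factor $\eps^{-O(1)}$ whose exponent does \emph{not} depend on $a$. We choose $a$ so that each of the finitely many terms $O^*(\sqrt\delta)$ below is at most $\eps$. We write $x_+=\max\{x,0\}$. Positive parts and absolute values of vectors are taken entrywise.

\subsection{Supernodes and weighted notation}

A \emph{supernode} is a connected component of $(V,F)$. Let $\cS$ be the set of supernodes, let $s(i)$ be the supernode of node $i$, and let $w_v$ be the number of nodes in $v\in\cS$. Two supernodes are \emph{hostile} if a pair of $H$ joins them. Let $h_v$ be the number of supernodes hostile to $v$, so that $\sum_v h_v\le 2|H|$. All of this can be computed in time $\tilde O(n+|F|+|H|)$. From now on a clustering is a partition of $\cS$. It is feasible if no cluster contains two hostile supernodes.

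For $u\neq v$, let $A_{uv}$ be the fraction of edges between $u$ and $v$ that are positive, and set $A_{vv}=1$. We never compute $A$. Vectors are indexed by $\cS$, and all linear algebra is weighted:
\[
\ip{y}{z}=\sum_v w_vy_vz_v,\qquad \|y\|=\sum_v w_v|y_v|,\qquad (My)_u=\sum_v w_vM_{uv}y_v .
\]
For $X\subseteq\cS$, the vector $\one_X$ is its indicator, and $|X|=\|\one_X\|$ is the number of \emph{nodes} in $X$. We put $\one=\one_{\cS}$.

For a clustering $\cL$, let $\cL(v)$ be the cluster containing $v$. Let $\ell_{uv}=1$ if $\cL(u)=\cL(v)$, and $\ell_{uv}=0$ otherwise. Sums over $u,v$ range over ordered pairs, including $u=v$. Define
\begin{align*}
\cost(\cL)&=\tfrac12\sum_{u,v}w_uw_v|A_{uv}-\ell_{uv}|=\tfrac12\sum_{u,v}w_uw_v\big(A_{uv}-(2A_{uv}-1)\ell_{uv}\big),\\
\Phi(\cL)&=\tfrac12\sum_{u,v}w_uw_v\big(A_{uv}-(3A_{uv}-2)\ell_{uv}\big).
\end{align*}
The cost counts all mistakes except negative edges inside supernodes. Every feasible clustering pays for those edges, so it suffices to approximate the minimum feasible cost, which we call $\OPT$. The potential $\Phi$ counts the same mistakes but gives weight two to the negative ones. Hence $\cost\le\Phi\le2\cost$.

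\subsection{Degrees and sampling}

Let $\deg(i)$ be the number of positive neighbors of node $i$. Define $d_v=w_v+\frac1{w_v}\sum_{i\in v}\deg(i)$ and $\vol(X)=\ip{d}{\one_X}$. Then
\begin{equation}\label{eq:deg}
(A\one)_v\le d_v\le (A\one)_v+w_v\le 2(A\one)_v .
\end{equation}
Give each supernode $v$ a set of $w_vd_v$ \emph{slots}. There are $w_v^2$ loop slots, which point to $v$. For each $i\in v$ and each positive neighbor $j$ of $i$, there is also one slot that points to $s(j)$. After computing prefix sums of degrees, we can sample a uniform slot of $v$ in $O(\log n)$ time. The \emph{random walk} on $\cS$ repeatedly follows a uniform slot of the current supernode. Its transition probabilities satisfy $p(u,v)\ge w_vA_{uv}/d_u$. The number of slots from $u$ to $v$ is symmetric in $u$ and $v$, so the measure $(w_vd_v)_v$ is stationary.

\textbf{Estimates.}
Let $\psi\colon\cS\to[-1,1]$ be a function that we can evaluate quickly. Sample a slot of $v$. Record $\psi(v)$ for a loop slot, $\psi(u)$ for a slot pointing to $u\ne v$, and $0$ otherwise. The mean is $(A\psi)_v/d_v$. By Hoeffding's inequality, $O(\eta^{-2}\log(1/\lambda))$ samples give $(A\psi)_v$ to within $\eta d_v$, except with probability $\lambda$. We call the result an \emph{estimate}, and we handle larger $\psi$ by scaling.

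The algorithm makes $2^{\poly(1/\eps)}\poly(n)$ estimates. With $\poly(1/\eps)\cdot\tilde O(1)$ time for each, all of them are accurate except with probability $1/(100n)$. We therefore analyze the process in which any inaccurate estimate is replaced by the exact value, and add this failure probability at the end.

\begin{lemma}\label{lem:compare}
Suppose $\cL'$ arises from $\cL$ by changing the cluster labels of supernodes in $X$ only. With one estimate for each supernode of $X$, we can compute $\cost(\cL)-\cost(\cL')$ to within $2\eta\vol(X)$, and $\Phi(\cL)-\Phi(\cL')$ to within $3\eta\vol(X)$.
\end{lemma}
\begin{proof}
The change in $\sum_{u,v}w_uw_v\ell_{uv}=\sum_{K\in\cL}|K|^2$ is computed exactly from the cluster sizes. The remaining term is
\[
\tfrac12\sum_{u,v}w_uw_vA_{uv}(\ell'_{uv}-\ell_{uv})=\sum_{v\in X}w_v(A\psi_v)_v,\qquad\text{where }\psi_v(u)=(\ell'_{uv}-\ell_{uv})\big(1-\tfrac12\one_X(u)\big).
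\]
It enters the two differences with coefficients $2$ and $3$.
\end{proof}

\subsection{Fractional clusters}

For $W\subseteq\cS$, let $\cP(W)$ be the set of vectors $y\in[0,1]^{\cS}$ that vanish outside $W$ and satisfy $y_u+y_v\le1$ whenever $u$ and $v$ are hostile. We call these vectors \emph{fractional clusters}. We optimize over $\cP(W)$ with a known solver, which builds on~\cite{GK98,Fle04}.

\begin{theorem}[{\cite[Theorems 13 and 14]{FKKT25}; see also~\cite[Theorem 3.1]{Vel25}}]\label{thm:covering}
Consider an LP $\min\{c^Tx: Mx\ge b,\ x\ge0\}$ with nonnegative data, in which $M$ has $N$ nonzero entries. A combinatorial algorithm finds a $(1+\eta)$-approximate solution in $\tilde O(N\eta^{-3})$ time.
\end{theorem}

Given weights $\pi\in\mathbb R^W$, consider the hostile graph on $\{v\in W:\pi_v>0\}$ with costs $w_v\pi_v$. Apply Theorem~\ref{thm:covering} to its fractional vertex cover LP. Set $y_v=(1-x_v)_+$ on this set and $y_v=0$ elsewhere. We denote the result by $y=\textsf{Cover}(W,\pi)\in\cP(W)$. It takes $\poly(1/\eps)\cdot\tilde O(\sum_{v\in W}(1+h_v))$ time to compute. For every $z\in\cP(W)$,
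\begin{equation}\label{eq:cover}
\ip{\pi_+}{\one_W-y}\le(1+\eta)\ip{\pi_+}{\one_W-z},\qquad\text{and hence}\qquad \ip{\pi}{y}\ge\ip{\pi}{z}-\eta\ip{\pi_+}{\one_W-z}.
\end{equation}

\subsection{A reference clustering}

\begin{definition}
A set $C\subseteq\cS$ is \emph{cohesive} if $2(A\one_C)_v-|C|\ge\eps d_v$ for every $v\in C$. A \emph{loose singleton} is a set $\{v\}$ that is not cohesive, that is, one with $w_v<\eps d_v$.
\end{definition}
If $C$ is cohesive and $c=|C|$, then every $v\in C$ satisfies
\begin{equation}\label{eq:cohesive}
c/2\le d_v\le c/\eps\qquad\text{and}\qquad (A\one_C)_v\ge c/2+\eps c/4 .
\end{equation}

\begin{lemma}\label{lem:reference}
There is a feasible clustering $\cO$ with $\cost(\cO)\le\OPT/(1-2\eps)$ in which every cluster is cohesive or is a loose singleton.
\end{lemma}
\begin{proof}
Start with an optimal clustering. While some cluster $C\ne\{v\}$ has a member $v$ that violates the cohesion inequality, make $v$ a singleton. This preserves feasibility. By~\eqref{eq:deg}, the cost increases by
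\[
w_v\big(2(A\one_C)_v-|C|-w_v\big)\le w_v(\eps d_v-w_v)\le\eps w_v\big((A\one)_v-w_v\big).
\]
The last expression is $\eps$ times the number of positive edges leaving $v$. All of those edges are mistakes of the final clustering $\cO$. Thus $\cost(\cO)\le\OPT+2\eps\cost(\cO)$.
\end{proof}

We fix this $\cO$ for the rest of the paper and write $o_{uv}$ for its same-cluster indicator. It is used only in the analysis.

\section{Rounding Fractional Clusters}\label{sec:round}

In this section $\cL$ is an arbitrary feasible clustering. We assign a \emph{score} to each fractional cluster and a \emph{target} to each cluster of $\cO$. We show that the targets sum to at least $\cost(\cL)-2\cost(\cO)$, and that any fractional cluster can be rounded to a move that decreases $\Phi$ by at least its score in expectation.

\subsection{Scores and targets}

Define two symmetric matrices, a vector, and a quadratic function by
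\begin{gather*}
B_{uv}=(1-\ell_{uv})A_{uv},\qquad Q_{uv}=(3+\ell_{uv})A_{uv}-2,\qquad b_v=\tfrac12|\cL(v)|-\tfrac32(A\one_{\cL(v)})_v,\\
T(y)=\ip by+\tfrac12\ip{y}{Qy}.
\end{gather*}
Note that $0\le B_{uv}\le1$, $|Q_{uv}|\le2$ and $|b_v|\le|\cL(v)|$. For $y\in[0,1]^{\cS}$, put $m_v=\min\{y_v,1-y_v\}$ and $q_v=y_v-m_v=(2y_v-1)_+$. The \emph{score} of $y$ is
\[
\Gamma(y)=T(y)-\ip{m}{By}+\tfrac12\|m\|^2 .
\]
Expanding this gives $\Gamma(y)=\frac12\sum_{u,v}w_uw_v\big(A_{uv}g^+_{uv}+(1-A_{uv})g^-_{uv}\big)$, where
\begin{equation}\label{eq:pairs}
\begin{array}{c|c|c}
 & g^+_{uv} & g^-_{uv}\\ \hline
\ell_{uv}=0 & q_uq_v & -2y_uy_v+m_um_v\\
\ell_{uv}=1 & -y_u-y_v+2y_uy_v+m_um_v & \frac12(y_u+y_v)-2y_uy_v+m_um_v
\end{array}
\end{equation}

Now fix $C\in\cO$. Let $x_C$ be the least $x\ge0$ such that $|\{v\notin C:(B\one_C)_v>x\}|\le x$. Define
\[
\gamma^C=(B\one_C-x_C\one)_+,\qquad \tau(C)=T(\one_C)-\tfrac12x_C^2-\ip{\one-\one_C}{\gamma^C},\qquad \omega^C=b+Q\one_C+\gamma^C .
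\]
We call $\tau(C)$ the \emph{target} of $C$. By minimality of $x_C$, we also have $|\{v\notin C:(B\one_C)_v\ge x_C\}|\ge x_C$. So there is a vector $\mu^C\in[0,1]^{\cS}$, supported outside $C$, with $\|\mu^C\|=x_C$, that equals $1$ on every $v\notin C$ with $(B\one_C)_v>x_C$ and equals $0$ wherever $(B\one_C)_v<x_C$. It satisfies $\ip{\mu^C}{B\one_C}=x_C^2+\ip{\one-\one_C}{\gamma^C}$. Therefore
\begin{equation}\label{eq:target}
\tau(C)=T(\one_C)-\ip{\mu^C}{B\one_C}+\tfrac12\|\mu^C\|^2,\qquad x_C\le|C|,\qquad x_C^2\le\ip{\one-\one_C}{A\one_C}.
\end{equation}

\begin{lemma}\label{lem:targets}
$\sum_{C\in\cO}\tau(C)\ge\cost(\cL)-2\cost(\cO)$.
\end{lemma}
\begin{proof}
We have $T(\one_C)=\Gamma(\one_C)$. Sum the four entries of~\eqref{eq:pairs} over $y=\one_C$ for $C\in\cO$. The first row gives $o_{uv}$ and $-2o_{uv}$. The second gives $-2(1-o_{uv})$ and $1-2o_{uv}$. These are the contributions of an edge to $\cost(\cL)-2\cost(\cO)$, except that the first is larger by $1-o_{uv}$. Hence
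\[
\sum_CT(\one_C)=\cost(\cL)-2\cost(\cO)+Z,\qquad Z=\tfrac12\sum_{u,v}w_uw_vB_{uv}(1-o_{uv}).
\]
Let $\mu(C,D)=\ip{\mu^C}{\one_D}$. Any $x,x'\in[0,1]$ satisfy $x+x'\le1+xx'$. Summing over unordered pairs of distinct clusters of $\cO$, we get
\begin{align*}
\sum_C\ip{\mu^C}{B\one_C}&=\sum_{\{C,D\}}\ \sum_{u\in C,\,v\in D}w_uw_vB_{uv}(\mu^C_v+\mu^D_u)\le Z+\sum_{\{C,D\}}\mu(C,D)\mu(D,C)\\
&\le Z+\tfrac12\sum_C\sum_{D\neq C}\mu(C,D)^2\le Z+\tfrac12\sum_C\|\mu^C\|^2 .
\end{align*}
Combine these two displays with~\eqref{eq:target}.
\end{proof}

The next lemma says that reaching a target is a linear optimization problem, up to a second-order error.

\begin{lemma}\label{lem:linear}
Let $C\in\cO$, $y\in[0,1]^{\cS}$ and $\Delta=y-\one_C$. Then
\[
\Gamma(y)\ge\tau(C)+\ip{\omega^C}{\Delta}-\ip{|\Delta|}{|Q\Delta|+|B\Delta|}.
\]
\end{lemma}
\begin{proof}
First, $T(y)=T(\one_C)+\ip{b+Q\one_C}{\Delta}+\frac12\ip{\Delta}{Q\Delta}$. Second, since $0\le m\le\one-y$,
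\begin{align*}
\ip{m}{By}-\tfrac12\|m\|^2&=\ip{m}{B\one_C-x_C\one}+x_C\|m\|-\tfrac12\|m\|^2+\ip{m}{B\Delta}\\
&\le\ip{\one-\one_C}{\gamma^C}-\ip{\Delta}{\gamma^C}+\tfrac12x_C^2+\ip{m}{B\Delta}.
\end{align*}
Subtract the second line from the first and use $m\le|\Delta|$.
\end{proof}

\subsection{The rounding algorithm}

For $\theta\in(0,\frac12)$, let $[y]_\theta$ be the vector whose entry at $v$ is $0$ if $y_v<\theta$, is $1$ if $y_v>1-\theta$, and is $\frac12$ otherwise. If $\theta$ is uniform, these three cases have probabilities $1-q_v-2m_v$, $q_v$ and $2m_v$. In particular $\E[y]_\theta=y$. If $y$ is a fractional cluster, then so is $[y]_\theta$.

Algorithm~\ref{alg:round} draws two independent thresholds. Let $y'$ be the vector for the larger threshold and $y''$ the vector for the smaller one. The \emph{class} of $v$ is $2(y'_v+y''_v)$. Classes $0,1,2,3,4$ correspond to
\[
(y'_v,y''_v)=(0,0),\quad(0,\tfrac12),\quad(\tfrac12,\tfrac12),\quad(1,\tfrac12),\quad(1,1).
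\]

\begin{algorithm}[t]
\caption{\textsf{Round}$(\cL,y)$}\label{alg:round}
\begin{algorithmic}[1]
\State Draw $\theta_1,\theta_2$ independently and uniformly from $(0,\frac12)$; $y'\gets[y]_{\max\{\theta_1,\theta_2\}}$; $y''\gets[y]_{\min\{\theta_1,\theta_2\}}$
\State Flip a fair coin; $z\gets y'$ on heads and $z\gets y''$ on tails; $I\gets\{v:z_v=1\}$
\State For $K\in\cL$: $\alpha_K\gets|I\cap K|/|I|$ (or $0$ if $I=\emptyset$); $\varphi_K\gets\alpha_K$ if $\alpha_K\le\frac23$, and $\varphi_K\gets1$ otherwise
\State Choose at most one \emph{favored} cluster $K^*$, where $K$ is chosen with probability $\frac34\varphi_K$
\State Make $K^*$ \emph{active}; make each other $K$ active with probability $3(1-\varphi_K)/(4-3\varphi_K)$
\For{$K\in\cL$}
\If{$K$ is not active}
\State $R_K\gets\emptyset$
\ElsIf{the coin is heads}
\State Put each class-2 member of $K$ into $R_K$ independently with probability $\frac23$
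\Else{} flip a new coin and do one of the following
\State With probability $\frac23$: $R_K$ gets all class-2 and class-3 members of $K$, and each class-1 member independently with probability $\frac34$
\State With probability $\frac13$: $R_K$ gets each class-1 member of $K$ independently with probability $\frac12$
\EndIf
\EndFor
\State Remove $P=I\cup\bigcup_KR_K$ from the clusters of $\cL$
\State Add the cluster $I\cup R_{K^*}$ (just $I$ if no cluster is favored), and a cluster $R_K$ for each $K\ne K^*$
\State Return the resulting clustering $\cL'$, with empty clusters omitted
\end{algorithmic}
\end{algorithm}

The choice of $K^*$ is well defined because $\sum_K\varphi_K\le\frac43$. Only clusters that meet the support of $y$ need to be considered, so the runtime is nearly linear in the size of the support. Condition on the thresholds and the fair coin. Each cluster is then active with probability $\frac34$. If $K$ is active, each $v\in K$ with $z_v=\frac12$ enters $R_K$ with probability $\frac23$, and no other supernode does. For such a $v$,
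\begin{equation}\label{eq:marginals}
\Pr[v\in R_K,\ K\text{ favored}]=\frac{\varphi_K}{2},\qquad\Pr[v\in R_K,\ K\text{ not favored}]=\frac{1-\varphi_K}{2}.
\end{equation}
It follows that, without conditioning, $\Pr[v\in I]=q_v$ and $\Pr[v\in P]=y_v$ for every $v$.

\begin{lemma}\label{lem:round}
For every fractional cluster $y$, the clustering $\cL'=\textsf{Round}(\cL,y)$ is feasible, and
\[
\E[\Phi(\cL)-\Phi(\cL')]\ge\Gamma(y).
\]
\end{lemma}
\begin{proof}
If $u\in I$ and $v$ is hostile to $u$, then $z_v=0$, so $v\notin P$. Any two supernodes outside $I$ that share a cluster of $\cL'$ already shared a cluster of $\cL$. Hence $\cL'$ is feasible.

Put $S_{uv}=3A_{uv}-2$. Say that $P$ \emph{splits} a pair if it contains exactly one of its members. Listing the pairs whose status changes gives
\begin{align}
\Phi(\cL)-\Phi(\cL')={}&\tfrac12\sum_{u,v\in I:\ \ell_{uv}=0}w_uw_vS_{uv}\;-\;\tfrac12\sum_{u,v:\ \ell_{uv}=1,\ P\text{ splits }uv}w_uw_vS_{uv}\notag\\
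&+\sum_{v\in R_{K^*}}w_v(S\one_{I\setminus K^*})_v\;-\;\sum_{K\ne K^*}\sum_{v\in R_K}w_v(S\one_{I\cap K})_v.\label{eq:gain}
\end{align}

\textbf{Step 1: the second line of~\eqref{eq:gain}.}
Condition on the thresholds and the fair coin, and let $v\in K$ have $z_v=\frac12$. We claim that
\begin{equation}\label{eq:amortize}
\frac{\varphi_K}{2}(S\one_{I\setminus K})_v-\frac{1-\varphi_K}{2}(S\one_{I\cap K})_v\ \ge\ -\sum_{u\in I\setminus K}w_u(1-A_{uv}).
\end{equation}
We have $\frac{\varphi_K}2S_{uv}+(1-A_{uv})=A_{uv}\frac{\varphi_K}{2}+(1-A_{uv})(1-\varphi_K)$ and $S_{uv}\le1$. So it suffices to show that
\[
\min\Big\{\frac{\varphi_K}2,\,1-\varphi_K\Big\}\,|I\setminus K|\ \ge\ \frac{1-\varphi_K}{2}\,|I\cap K|.
\]
If $\alpha_K\le\frac23$, both sides equal $\frac12\alpha_K(1-\alpha_K)|I|$. Otherwise both sides are zero. This proves the claim.

By~\eqref{eq:marginals} and~\eqref{eq:amortize}, we may replace the second line of~\eqref{eq:gain} by a loss of one unit for each negative edge that joins two clusters of $\cL$ and has $z$-values $1$ and $\frac12$. We now compare the resulting lower bound with~\eqref{eq:pairs}.

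\textbf{Step 2: pairs with $\ell_{uv}=0$.}
Without conditioning, $z$ is distributed as $[y]_\theta$ for a uniform $\theta$. A positive edge gains
\[
\Pr[u,v\in I]=\min\{q_u,q_v\}\ge q_uq_v=g^+_{uv}.
\]
A negative edge loses $2$ if its $z$-values are $1$ and $1$, and loses $1$ if they are $1$ and $\frac12$. In all cases it loses $2(z_u+z_v-1)_+$. If $y_u+y_v\le1$, then always $z_u+z_v\le1$, and if $y_u+y_v\ge1$, then always $z_u+z_v\ge1$. So the expected loss is $2(y_u+y_v-1)_+$. This is at most $-g^-_{uv}$, because
\[
y_uy_v-(y_u+y_v-1)_+=\min\{y_uy_v,\,(1-y_u)(1-y_v)\}\ge m_um_v .
\]

\textbf{Step 3: pairs with $\ell_{uv}=1$.}
Condition on the two thresholds only, and let $\sigma_{uv}$ be the probability that $P$ splits $uv$. A positive edge gains $-\sigma_{uv}$ and a negative edge gains $2\sigma_{uv}$. Let $m'=\min\{y',\one-y'\}$ and $m''=\min\{y'',\one-y''\}$, and define
\[
Y_{uv}=\tfrac12(y'_u+y''_u+y'_v+y''_v),\qquad \Pi_{uv}=\tfrac12(y'_uy''_v+y''_uy'_v),\qquad M_{uv}=\tfrac12(m'_um''_v+m''_um'_v).
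\]
These expressions are symmetric in the two independent thresholds. Their expectations are therefore $y_u+y_v$, $y_uy_v$ and $m_um_v$. So the expected gains exceed $g^+_{uv}$ and $g^-_{uv}$ by the expectations of
\[
D^+_{uv}=-\sigma_{uv}+Y_{uv}-2\Pi_{uv}-M_{uv}\qquad\text{and}\qquad D^-_{uv}=2\sigma_{uv}-\tfrac12Y_{uv}+2\Pi_{uv}-M_{uv}.
\]
For $u\ne v$, these quantities depend only on the classes of $u$ and $v$. They are listed in Table~\ref{tab:classes}, where $\sigma$ is the average of the splitting probabilities for heads and tails. If $z_u$ or $z_v$ is integral, the splitting probability is $|z_u-z_v|$. The remaining cases are as follows.
\begin{itemize}
\item On heads, two class-2 supernodes are split with probability $\frac34\cdot2\cdot\frac23\cdot\frac13=\frac13$.
\item On tails, two class-1 supernodes are split with probability $\frac12\cdot\frac38+\frac14\cdot\frac12=\frac5{16}$.
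\item On tails, a class-1 supernode is split from one of class 2 or 3 with probability $\frac12\cdot\frac14+\frac14\cdot\frac12=\frac14$. Supernodes of classes 2 and 3 are never split from each other.
\end{itemize}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|cc|cccc|cc}
classes & heads & tails & $\sigma$ & $Y$ & $\Pi$ & $M$ & $D^+$ & $D^-$\\ \hline
$0,j$ & & & $j/4$ & $j/4$ & $0$ & $0$ & $0$ & $3j/8$\\
$j,4$ & & & $1-j/4$ & $1+j/4$ & $j/4$ & $0$ & $0$ & $3/2-j/8$\\
$1,1$ & $0$ & $5/16$ & $5/32$ & $1/2$ & $0$ & $0$ & $11/32$ & $1/16$\\
$1,2$ & $1/2$ & $1/4$ & $3/8$ & $3/4$ & $1/8$ & $1/8$ & $0$ & $1/2$\\
$1,3$ & $1$ & $1/4$ & $5/8$ & $1$ & $1/4$ & $0$ & $-1/8$ & $5/4$\\
$2,2$ & $1/3$ & $0$ & $1/6$ & $1$ & $1/4$ & $1/4$ & $1/12$ & $1/12$\\
$2,3$ & $1/2$ & $0$ & $1/4$ & $5/4$ & $3/8$ & $1/8$ & $1/8$ & $1/2$\\
$3,3$ & $0$ & $0$ & $0$ & $3/2$ & $1/2$ & $0$ & $1/2$ & $1/4$
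\end{tabular}
\caption{Pairs of distinct supernodes in one cluster of $\cL$. Here $j\in\{0,\dots,4\}$.}\label{tab:classes}
\end{table}

Let $\zeta_v=\frac14$ on class 1, $\zeta_v=-\frac12$ on class 3, and $\zeta_v=0$ on the other classes. Every row of the table satisfies $\min\{D^+_{uv},D^-_{uv}\}\ge\zeta_u\zeta_v$. For $u=v$ only $D^+$ matters, since $A_{vv}=1$. It is at least its table value, since $\sigma_{vv}=0$. Hence, for each $K\in\cL$,
\[
\sum_{u,v\in K}w_uw_v\big(A_{uv}D^+_{uv}+(1-A_{uv})D^-_{uv}\big)\ \ge\ \Big(\sum_{v\in K}w_v\zeta_v\Big)^2\ \ge\ 0 .
\]
Take the expectation over the thresholds and add the pairs from Step 2. This proves the lemma.
\end{proof}

\section{The $(2+\eps)$-approximation for \ccc{}}

It remains to find fractional clusters whose scores nearly reach the targets, and to find them quickly.

\subsection{The local search algorithm}

Algorithm~\ref{alg:search} starts with every supernode in its own cluster and repeatedly attempts one of three moves. The move \textsf{Eject} isolates a supernode, \textsf{Repair} adjusts an existing cluster, and \textsf{Seed} grows a new cluster. An aborted move leaves $\cL$ unchanged. We store the label of each supernode and the size and member list of each cluster.

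\begin{algorithm}[t]
\caption{\textsf{LocalSearch}$(G,F,H)$}\label{alg:search}
\begin{algorithmic}[1]
\State $\cL\gets\{\{v\}:v\in\cS\}$
\State Draw the number of steps uniformly from $\{0,\dots,N_0-1\}$ \Comment{$N_0$ is set in Section~\ref{sec:final}}
\For{each step}
\State Draw a uniform node $i\in V$ and let $v=s(i)$
\State Run at most one move: \textsf{Eject}$(v)$, \textsf{Repair}$(\cL(v))$ or \textsf{Seed}$(v)$, with probabilities $\frac1{3w_v}$, $\frac1{3|\cL(v)|}$ and $\frac1{3d_v}$
\EndFor
\State Return $\cL$
\end{algorithmic}
\end{algorithm}

\textbf{Testing a move.}
Each move computes a fractional cluster $y$, a proposal $\cL'=\textsf{Round}(\cL,y)$, and a set $X$ that contains all relabeled supernodes. It then calls \textsf{Test}$(\cL',X)$. This procedure estimates $\Phi(\cL)-\Phi(\cL')$ by Lemma~\ref{lem:compare} and accepts $\cL'$ if the estimate exceeds $3\eta\vol(X)$. Thus $\Phi$ never increases, and a rejected proposal would have gained at most $6\eta\vol(X)$. By Lemma~\ref{lem:round}, the expected decrease in $\Phi$, given $y$, is at least
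\begin{equation}\label{eq:test}
\Gamma(y)-6\eta\,\E[\vol(X)].
\end{equation}
The move \textsf{Eject}$(v)$ uses $y=\one_{\{v\}}$ and $X=\{v\}$. The other two moves are Algorithms~\ref{alg:repair} and~\ref{alg:seed}.

\textbf{Windows.}
Both of these moves work inside a small set of supernodes found by sampling. For a node $i$, define a vector $a^i$ as follows. Put $a^i_{s(i)}=1$, and for $v\ne s(i)$ let $a^i_v$ be the fraction of the nodes of $v$ that are positive neighbors of $i$. If $i$ is a uniform node of $u$, then $\E a^i_v=A_{uv}$. Also $\|a^i\|\le w_{s(i)}+\deg(i)$, and this bound has mean $d_u$.

The procedure \textsf{Window}$(i_1,\dots,i_k;t)$ takes $k$ nodes and a size parameter $t$. It aborts the move if the average of $w_{s(i_j)}+\deg(i_j)$ exceeds $20t/\eps$. Otherwise it scans the neighbor lists of the $k$ nodes and returns
\[
\Big\{v\in\cS:\ \frac1k\sum_{j=1}^ka^{i_j}_v\ge\frac14\ \text{ and }\ \frac t4\le d_v\le\frac{2t}{\eps}\Big\}.
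\]
This takes $\tilde O(kt/\eps)$ time, and the returned set contains at most $80t/\eps$ nodes.

\begin{algorithm}[t]
\caption{\textsf{Repair}$(K)$}\label{alg:repair}
\begin{algorithmic}[1]
\State $t\gets|K|$; abort if $\vol(K)>10t^2$
\State Draw nodes $i_1,\dots,i_k$ independently and uniformly from the $t$ nodes of $K$
\State $U\gets\textsf{Window}(i_1,\dots,i_k;t)\setminus K$; \quad $W\gets U\cup\{v\in K:d_v\ge t/4\}$
\State For $v\in W$, compute an estimate $\pi_v$ of $(b+Q\one_K+B\one_K)_v$ with error $O(\eta d_v)$
\State $y\gets\textsf{Cover}(W,\pi)$; \quad $\cL'\gets\textsf{Round}(\cL,y)$, with the new cluster containing $I$ taking the label of $K$
\State \textsf{Test}$(\cL',X)$ for $X=(K\setminus I)\cup(P\setminus K)$, where $I$ and $P$ are the sets from \textsf{Round}
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
\caption{\textsf{Seed}$(r)$}\label{alg:seed}
\begin{algorithmic}[1]
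\State Draw $t$ uniformly from $[\eps d_r,2d_r]$ and $\hat x$ uniformly from $[0,2d_r]$
\State For $j=1,\dots,k$: walk two random steps from $r$ to a supernode $u_j$, and draw a uniform node $i_j\in u_j$
\State Abort if some $d_{u_j}>2t/\eps$; otherwise $W\gets\textsf{Window}(i_1,\dots,i_k;t)$
\State $f_v\gets\frac tk\sum_j\big((3+\ell_{vu_j})a^{i_j}_v-2\big)$ and $g_v\gets\frac tk\sum_j(1-\ell_{vu_j})a^{i_j}_v$ for $v\in W$
\State $\pi_v\gets\hat b_v+f_v+(g_v-\hat x)_+$ for $v\in W$, where $\hat b_v$ estimates $b_v$ with error $O(\eta d_v)$
\State Use Lemma~\ref{lem:fw} to find $y\in\cP(W)$ that approximately maximizes $\Psi(y)=\ip\pi y-\pen(y)$, where
\Statex \qquad\qquad $\pen(y)=\frac1{\xi t}\sum_{v\in W}w_v\big[((Qy)_v-f_v)^2+((By)_v-g_v)^2\big]$
\State $\cL'\gets\textsf{Round}(\cL,y)$; \quad \textsf{Test}$(\cL',W)$
\end{algorithmic}
\end{algorithm}

In both moves, $|W|\le81t/\eps$ and every $v\in W$ has $d_v\ge t/4$. All new clusters are subsets of $W$, and the old clusters only shrink. The algorithm therefore maintains the invariant $|\cL(v)|\le400d_v/\eps$. In particular,
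\begin{equation}\label{eq:b}
|b_v|=O^*(d_v)\qquad\text{for all }v\in\cS .
\end{equation}

We maximize $\Psi$ by the Frank--Wolfe method~\cite{FW56}, using estimated gradients.

\begin{lemma}\label{lem:fw}
In \textsf{Seed}, we can find $y\in\cP(W)$ with $\Psi(y)\ge\max_{\cP(W)}\Psi-O^*(\xi t^2)$ in time $\poly(1/\eps)\cdot\tilde O(\sum_{v\in W}(1+h_v))$.
\end{lemma}
\begin{proof}
For $y\in\cP(W)$, let $r_1$ and $r_2$ be the restrictions of $Qy-f$ and $By-g$ to $W$. The size $|W|$ is $O^*(t)$, and so are the entries of $d$, $\pi$, $r_1$ and $r_2$ on $W$. With respect to $\ip\cdot\cdot$, the gradient of the concave function $\Psi$ is
\[
\nabla=\pi-\frac2{\xi t}(Qr_1+Br_2),
\]
and its entries on $W$ are $O^*(t/\xi)$. One round of estimates gives $r_1$ and $r_2$ with entrywise error $O^*(\eta t)$. A second round gives a vector $\hat\nabla$ that approximates $\nabla$ on $W$ with entrywise error $O^*(\eta t/\xi)=O^*(\xi t)$.

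Let $z=\textsf{Cover}(W,\hat\nabla)$, and let $G(y)=\max_{\cP(W)}\Psi-\Psi(y)$. By~\eqref{eq:cover} and concavity, $\ip{\nabla}{z-y}\ge G(y)-O^*(\xi t^2)$. Replace $y$ by $y+\eta(z-y)$. The second-order term of this update is $O^*(\eta^2t^2/\xi)=\eta\cdot O^*(\xi t^2)$. So the new gap is at most $(1-\eta)G(y)+\eta\cdot O^*(\xi t^2)$. Start from $y=0$, where the gap is $O^*(t^2/\xi)$, and make $k$ updates. Since $(1-\eta)^k\le\eta$, the final gap is $O^*(\xi t^2)$.
\end{proof}

\subsection{Cluster types and the gain of each move}

Fix the current clustering $\cL$. We measure the local error at a supernode by
\[
\err(v)=\sum_uw_u\big(|A_{uv}-o_{uv}|+|A_{uv}-\ell_{uv}|\big)\ \ge\ |\cO(v)\sd\cL(v)| .
\]
For $C\in\cO$, let $K(C)$ be the cluster $K\in\cL$ with $|K\sd C|\le\delta|C|$ if there is one, and let $K(C)=\emptyset$ otherwise. In the first case $K\cap C$ contains more than half of both $K$ and $C$. So $K(C)$ is unique, and the sets $K(C)$ are pairwise disjoint. Define $e(C)=\ip{\err}{\one_{C\cup K(C)}}$. Then
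\begin{equation}\label{eq:errors}
\sum_{C\in\cO}e(C)\le2\|\err\|=4\big(\cost(\cL)+\cost(\cO)\big).
\end{equation}
Call a cohesive cluster $C\in\cO$ \emph{settled} if $e(C)\le\delta|C|^2$, and \emph{unsettled} otherwise. If $K(C)=\emptyset$, then $\err(v)>\delta|C|$ for all $v\in C$. So every settled cluster has $K(C)\neq\emptyset$.

We say that a move \emph{serves $C$ with probability $\lambda$} if it decreases $\Phi$ by at least $\lambda\cdot(\tau(C)-\eps e(C))_+$ in expectation. Since $\Phi$ never increases, it suffices to find an event of probability at least $\lambda$, determined before \textsf{Round} is called, on which~\eqref{eq:test} is at least $\tau(C)-\eps e(C)$. Each of the three cluster types is served by one of the three moves.

\begin{lemma}\label{lem:eject}
If $C=\{v\}\in\cO$ is a loose singleton, then \textsf{Eject}$(v)$ serves $C$ with probability $1$.
\end{lemma}
\begin{proof}
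We have $\Gamma(\one_C)=T(\one_C)\ge\tau(C)$. Also $\err(v)\ge(A\one)_v-w_v\ge d_v-2w_v\ge d_v/2$. Hence $6\eta\vol(C)\le12\eta e(C)\le\eps e(C)$.
\end{proof}

\begin{lemma}\label{lem:repair}
If $C\in\cO$ is settled, then \textsf{Repair}$(K(C))$ serves $C$ with probability $\frac12$.
\end{lemma}
\begin{proof}
Write $K=K(C)$, $c=|C|$, $\omega=\omega^C$ and $\rho=e(C)/c$. Then $\rho\le\delta c$ and $|t-c|\le\delta c$. Every $v\in C\cap K$ has $\err(v)\ge|K\sd C|$, so $|K\sd C|\le2\rho$. By~\eqref{eq:deg}, every $v\in C\cup K$ has $d_v\le3c+2\err(v)$. Hence
\begin{equation}\label{eq:vol}
\ip dz\le3c\|z\|+2\rho c\qquad\text{for every $z\in[0,1]^{\cS}$ supported on $C\cup K$.}
\end{equation}
In particular $\vol(K)\le10t^2$, so the first line of \textsf{Repair} does not abort.

\textbf{The window.}
By Markov's inequality, \textsf{Window} aborts with probability at most $\eps/2$. For $v\notin K$, the same inequality gives $\Pr[v\in U]\le4(A\one_K)_v/t$. Since $\ip{\one-\one_K}{A\one_K}\le e(C)$, we get $\E|U|\le8\rho$.

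By~\eqref{eq:cohesive}, every $v\in C$ meets the degree conditions of the window. So $C\cap K\subseteq W$. For $v\in C\setminus K$, the sampled average $\frac1k\sum_ja_v^{i_j}$ has mean $(A\one_K)_v/t\ge3/8$. By Chebyshev's inequality, it is below $1/4$ with probability at most $16/k$. Two more applications of Markov's inequality show that, with probability at least $\frac12$, the move does not abort and
\[
|U|\le80\rho,\qquad |C\setminus W|\le320\rho/k .
\]
Assume this event. Since $d_v\le2t/\eps$ on $U$, inequality~\eqref{eq:vol} gives $\vol(W\setminus C)=O^*(\rho c)$.

\textbf{The vector $y$ is close to $\one_C$.}
Let $z=\one_{C\cap W}\in\cP(W)$ and $\Delta=y-\one_C$. By~\eqref{eq:b}, $|\pi_v|=O^*(d_v)$ on $W$. So $\ip{\pi_+}{\one_W-z}=O^*(\rho c)$, and~\eqref{eq:cover} gives
\begin{equation}\label{eq:repaircover}
\ip{\pi_+}{\one_W-y}=O^*(\rho c),\qquad \ip{\pi}{y-z}\ge-O^*(\eta\rho c).
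\end{equation}
Apart from a set containing at most $20\rho$ nodes, the supernodes $v\in C\cap K$ have $\err(v)\le c/20$. For these, $d_v\le4c$ and
\[
(b+Q\one_K+B\one_K)_v=\tfrac52(A\one_K)_v-\tfrac32t\ge t-c/8,
\]
so $\pi_v\ge c/2$. By~\eqref{eq:repaircover}, they contribute $O^*(\rho)$ to $\|\Delta\|$. The rest of $C\cup W$ contains only $O(\rho)$ nodes. Together with~\eqref{eq:vol}, this gives
\[
\|\Delta\|=O^*(\rho),\qquad\ip{d}{|\Delta|}=O^*(\rho c).
\]

\textbf{The score.}
By~\eqref{eq:target}, $x_C^2\le e(C)\le\delta c^2$. For $v\in W$ we therefore have
\[
|\pi_v-\omega_v|\le3|K\sd C|+x_C+O(\eta d_v)\le4\sqrt\delta\,c+O(\eta d_v).
\]
On $C$ we have $|\omega_v|=O^*(c)$ by~\eqref{eq:cohesive} and~\eqref{eq:b}. Also $|y-z|\le|\Delta|$. Hence
\[
\ip\omega\Delta=\ip{\pi}{y-z}+\ip{\omega-\pi}{y-z}-\ip{\omega}{\one_{C\setminus W}}\ge-O^*(\sqrt\delta\,\rho c).
\]
The last term in Lemma~\ref{lem:linear} is at most $3\|\Delta\|^2=O^*(\rho^2)=O^*(\delta\rho c)$. Thus $\Gamma(y)\ge\tau(C)-O^*(\sqrt\delta\,\rho c)$.

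Finally, $v\in K$ lies in $X$ with probability $1-q_v\le2(1-y_v)$, and $v\notin K$ lies in $X$ with probability $y_v$. So
\[
\E[\vol(X)]\le2\ip{d}{|y-\one_K|}\le2\ip d{|\Delta|}+2\vol(K\sd C)=O^*(\rho c).
\]
Since $\rho c=e(C)$, expression~\eqref{eq:test} is at least $\tau(C)-O^*(\sqrt\delta)e(C)\ge\tau(C)-\eps e(C)$.
\end{proof}

\begin{lemma}\label{lem:seed}
If $C\in\cO$ is unsettled and $r\in C$, then \textsf{Seed}$(r)$ serves $C$ with probability
\[
\lambda_0=\tfrac12(\eta\eps/2)^2(\eps^3/2)^k=2^{-\poly(1/\eps)}.
\]
\end{lemma}
\begin{proof}
Write $c=|C|$ and $\omega=\omega^C$.

\textbf{Correct guesses.}
By~\eqref{eq:cohesive} and~\eqref{eq:target}, $c\in[\eps d_r,2d_r]$ and $x_C\in[0,2d_r]$. So with probability at least $(\eta\eps/2)^2$ we have $|t-c|\le\eta c$ and $|\hat x-x_C|\le\eta c$.

Next, for any $v\in C$, inequality~\eqref{eq:cohesive} shows that a two-step walk from $r$ ends at $v$ with probability at least
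\[
\sum_{u\in C}\frac{w_uA_{ru}}{d_r}\cdot\frac{w_vA_{uv}}{d_u}\ \ge\ \frac{\eps^2w_v}{c^2}\sum_{u\in C}w_u(A_{ru}+A_{uv}-1)\ \ge\ \frac{\eps^3}{2}\cdot\frac{w_v}{c}.
\]
The law of each $i_j$ is therefore a mixture that gives weight $\eps^3/2$ to the uniform distribution on the nodes of $C$. With probability $(\eps^3/2)^k$, all $k$ samples come from this component. Condition on this event and on accurate values of $t$ and $\hat x$. The samples are now independent uniform nodes of $C$, and every $d_{u_j}\le2t/\eps$.

\textbf{Sampling errors.}
Put $\beta_v=\E a^{i_1}_v=(A\one_C)_v/c$. By~\eqref{eq:cohesive}, $\beta_v\ge\frac12$ on $C$ and $\|\beta\|\le\vol(C)/c\le c/\eps$. Extend the formulas for $f$ and $g$ to all of $\cS$. Then $f_v$ and $g_v$ have means $\frac tc(Q\one_C)_v$ and $\frac tc(B\one_C)_v$, and variances at most $16t^2\beta_v/k$ and $t^2\beta_v/k$. By Markov's inequality, each of the following fails with probability at most $1/10$.
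\begin{enumerate}
\item \textsf{Window} does not abort.
\item The members $v$ of $C$ with $\frac1k\sum_ja^{i_j}_v<\frac14$ contain at most $40c/k$ nodes. (By Chebyshev's inequality, each member has this property with probability at most $4/k$.)
\item The squared deviations of $f_v$ and $g_v$ from their means, weighted by $w_v$ and summed over all $v\in\cS$, total at most $170t^2c/(\eps k)$.
\end{enumerate}
Assume that all three hold. Every $v\in C$ meets the degree conditions of the window, so $|C\setminus W|\le40\eta^2c$. Using $|W|=O^*(c)$ and $|t-c|\le\eta c$, we also get
\begin{equation}\label{eq:l2}
\sum_{v\in W}w_v\big[(f_v-(Q\one_C)_v)^2+(g_v-(B\one_C)_v)^2\big]=O^*(\eta^2c^3).
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:l1}
\ip{\one_W}{|f-Q\one_C|+|g-B\one_C|}=O^*(\eta c^2),\qquad\text{and hence}\qquad\ip{\one_W}{|\pi-\omega|}=O^*(\eta c^2).
\end{equation}

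\textbf{The score.}
Let $z=\one_{C\cap W}\in\cP(W)$ and $\Delta=y-\one_C$. By~\eqref{eq:l2} and the bound on $|C\setminus W|$, we have $\pen(z)=O^*(\eta^2c^2/\xi)$. Lemma~\ref{lem:fw} gives $\Psi(y)\ge\Psi(z)-O^*(\xi c^2)$. Now use~\eqref{eq:l1}, and the bound $|\omega_v|=O^*(c)$ on $C\setminus W$, to obtain
\[
\ip\omega\Delta\ge\pen(y)-O^*(\xi c^2).
\]
We split the last term of Lemma~\ref{lem:linear} between $W$ and $C\setminus W$. Using~\eqref{eq:l1} and then the inequality $|x|\le x^2/(\xi t)+\xi t/4$, we get
\begin{align*}
\ip{|\Delta|}{|Q\Delta|+|B\Delta|}&\le\ip{\one_W}{|Qy-f|+|By-g|}+O^*(\eta c^2)+3\|\Delta\|\,|C\setminus W|\\
&\le\pen(y)+O^*(\xi c^2).
\end{align*}
So $\Gamma(y)\ge\tau(C)-O^*(\xi c^2)$. Moreover $\vol(W)=O^*(c^2)$. As $C$ is unsettled, $\xi c^2<\delta e(C)$. Hence~\eqref{eq:test} is at least $\tau(C)-O^*(\delta)e(C)\ge\tau(C)-\eps e(C)$.
\end{proof}

\subsection{Approximation and runtime analysis}\label{sec:final}

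One step of Algorithm~\ref{alg:search} runs \textsf{Eject}$(v)$ with probability $\frac1{3n}$ for each $v\in\cS$. It runs \textsf{Repair}$(K)$ with probability $\frac1{3n}$ for each $K\in\cL$, and \textsf{Seed}$(r)$ with probability $\frac{w_r}{3nd_r}$ for each $r\in\cS$. These events are disjoint. Set $\lambda_1=\eps\lambda_0$ and $N_0=\lceil800\,n\ln n/(\eps\lambda_1)\rceil$.

\begin{lemma}\label{lem:approx}
With probability at least $0.99$, Algorithm~\ref{alg:search} returns a clustering of cost at most $(2+20\eps)\cost(\cO)$.
\end{lemma}
\begin{proof}
For a cohesive cluster $C$, inequality~\eqref{eq:cohesive} gives $\sum_{r\in C}w_r/d_r\ge\eps$. Distinct clusters of $\cO$ are served by distinct moves in Lemmas~\ref{lem:eject}, \ref{lem:repair} and~\ref{lem:seed}. By Lemma~\ref{lem:targets} and~\eqref{eq:errors}, the expected decrease of $\Phi$ in one step is therefore at least
\[
\frac{\lambda_1}{3n}\sum_{C\in\cO}\big(\tau(C)-\eps e(C)\big)_+\ \ge\ \frac{\lambda_1}{3n}\Big((1-4\eps)\cost(\cL)-(2+4\eps)\cost(\cO)\Big).
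\]
Call $\cL$ \emph{poor} if $\cost(\cL)>(2+20\eps)\cost(\cO)$. In that case the last bracket is at least $3\eps\cost(\cL)\ge\frac32\eps\Phi(\cL)$. Also $\Phi(\cL)\ge1$, since $\Phi$ is an integer. So a step from a poor clustering decreases $\ln(1+\Phi)$ by at least $\eps\lambda_1/(4n)$ in expectation.

The quantity $\ln(1+\Phi)$ is nonnegative, never increases, and starts at no more than $2\ln n$. If we run $N_0$ steps, the expected number that start from a poor clustering is thus at most $8n\ln n/(\eps\lambda_1)\le N_0/100$. The algorithm stops at a uniformly random time, so its output is poor with probability at most $1/100$.
\end{proof}

\begin{lemma}\label{lem:time}
From any state, one step of Algorithm~\ref{alg:search} takes expected time $\poly(1/\eps)\cdot\tilde O(n+|H|)/n$.
\end{lemma}
\begin{proof}
We ignore factors $\poly(1/\eps)\cdot\tilde O(1)$. An \textsf{Eject} move takes unit time. The other moves take time $t+\sum_{v\in W}(1+h_v)$, where $W=\emptyset$ if the move aborts. The terms $t$ contribute $O(1)$ in expectation, because $\sum_K|K|=n$ and $\sum_r(w_r/d_r)\cdot2d_r=2n$. It remains to show that each fixed supernode $v$ lies in $W$ with probability $O^*(1/n)$.

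Suppose that \textsf{Repair}$(K)$ puts $v$ into $U$. This requires $|K|\ge\eps d_v/2$, and it has probability at most $4(A\one_K)_v/|K|$. Summing over $K$, and adding $1$ for $K=\cL(v)$, gives
\[
\sum_K\Pr[v\in W\mid\textsf{Repair}(K)]\le1+\frac{8(A\one)_v}{\eps d_v}\le1+\frac8\eps .
\]

Suppose that \textsf{Seed}$(r)$ puts $v$ into $W$. Then $t/4\le d_v\le2t/\eps$. This forces $d_r\ge\eps d_v/4$ and $d_{u_j}\le8d_v/\eps$ for all $j$. Let $p^2(r,u)$ be the two-step transition probability of the walk. By Markov's inequality and the stationarity of $(w_rd_r)_r$,
\begin{align*}
\sum_r\frac{w_r}{d_r}\Pr[v\in W\mid\textsf{Seed}(r)]&\le\frac{16}{(\eps d_v)^2}\sum_rw_rd_r\cdot4\sum_{u:\,d_u\le8d_v/\eps}p^2(r,u)A_{uv}\\
&=\frac{64}{(\eps d_v)^2}\sum_{u:\,d_u\le8d_v/\eps}w_ud_uA_{uv}\ \le\ \frac{512}{\eps^3}.
\end{align*}
Dividing both bounds by $3n$ proves the claim. The lemma follows because $\sum_v(1+h_v)\le n+2|H|$.
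\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:time}, Algorithm~\ref{alg:search} runs in expected time $2^{\poly(1/\eps)}\tilde O(n+|H|)$ after preprocessing. Stop it, and return its current clustering, if it exceeds $100$ times this bound. By Lemma~\ref{lem:round}, the output is feasible no matter what the estimates are. By Lemma~\ref{lem:approx}, its cost is at most $(2+20\eps)\cost(\cO)$ with probability at least $0.98$. Make $J=\lceil\log_2(2n)\rceil$ independent runs. Except with probability $1/(2n)$, at least one of them has this guarantee.

We cannot afford to compute costs, but we can compare two outputs $\cL_1$ and $\cL_2$. Let
\[
X=\{v:\ |\cL_1(v)\cap\cL_2(v)|\le|\cL_1(v)\sd\cL_2(v)|\},
\]
which can be found in $\tilde O(n)$ time. For $v\notin X$, the intersection contains more than half of both clusters. So $\cL_1$ and $\cL_2$ agree on all pairs outside $X$, and Lemma~\ref{lem:compare} applies. Define $\err$ as before, but for the two clusterings $\cL_1$ and $\cL_2$. Each $v\in X$ has $|\cL_1(v)|\le2\err(v)$, and therefore $d_v\le2(|\cL_1(v)|+\err(v))\le6\err(v)$. It follows that
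\[
\vol(X)\le12\big(\cost(\cL_1)+\cost(\cL_2)\big).
\]
Apply Lemma~\ref{lem:compare} with the finer tolerance $\eta'=\eps/(50J)$ in place of $\eta$, and keep the clustering that appears cheaper. Its cost is at most $\frac{1+24\eta'}{1-24\eta'}\le1+\eps/J$ times the smaller of the two costs. Scanning the $J$ outputs in this way takes $\poly(1/\eps)\cdot\tilde O(n)$ time and loses a factor of at most $e^{\eps}$.

By Lemma~\ref{lem:reference}, the final cost is at most
\[
\frac{e^\eps(2+20\eps)}{1-2\eps}\,\OPT=(2+O(\eps))\,\OPT .
\]
The total failure probability, including that of the estimates, is at most $1/(2n)+1/(100n)\le1/n$.
\end{proof}

\section{Conclusion and Discussion}

For \ccc{}, the best approximation factor allowed by the Unique Games Conjecture can be reached, up to any constant $\eps>0$, in nearly the time it takes to read the constraints and write the answer. The algorithm needs no metric LP, no Cluster LP, and no initial constant-factor solution. Hostile pairs enter only through fractional vertex cover problems, which matches the source of the hardness.

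The algorithm is randomized, and its dependence on $\eps$ is too large for direct practical use. Lemmas~\ref{lem:targets} and~\ref{lem:round} are exact, and \textsf{Repair} depends only polynomially on $1/\eps$. The exponential factor comes from one place: \textsf{Seed} needs all $k$ of its samples to land in the same optimal cluster. A better way to find high-scoring fractional clusters in the unsettled case would give a runtime polynomial in $1/\eps$. It is also open whether a deterministic algorithm can reach the factor $2+\eps$ in time nearly linear in $n+|E^+|+|F|+|H|$.

\end{document}
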